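\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\B}{\mathbb{B}}
\newcommand{\dom}{\textnormal{Dom}}

\title{Distributivity from Weak Distributivity by Splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\B$ be a complete Boolean algebra.
Hathaway proved that $\B$ is $(\lambda,2)$-distributive whenever it is
weakly $(\lambda^\omega,\omega)$-distributive, and he proved a companion
theorem for weakly compact cardinals.
We derive both theorems in a few lines from the identities which define the
two laws, without forcing, models of set theory, or absoluteness.
The argument also shows that weak compactness can be replaced by the absence
of Suslin trees, which answers a question of Hathaway.
\end{abstract}

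\maketitle

\section{Introduction}

We work in ZFC, and $\B$ is always a complete Boolean algebra.
We write ${}^X Y$ for the set of $Y$-valued functions on $X$.
The letters $\lambda$ and $\kappa$ stand for infinite cardinals, and
$\lambda^\kappa$ is the cardinal power.
An element $u \in \B$ \emph{splits} $c \in \B$ iff both $c \cdot u$ and
$c \cdot (-u)$ are non-zero.

Our definitions are those of \cite{Hathaway}, which follows \cite{Jech}.
For an ordinal $\mu$, the algebra $\B$ is \emph{$(\mu,2)$-distributive} iff
\begin{equation}\label{dist}
 \prod_{\alpha<\mu} (w_{\alpha,0} + w_{\alpha,1})
 = \sum_{f:\mu\to 2}\ \prod_{\alpha<\mu} w_{\alpha,f(\alpha)}
\end{equation}
for all choices of $w_{\alpha,i} \in \B$.
It is \emph{weakly $(\mu,\kappa)$-distributive} iff
\begin{equation}\label{weak}
 \prod_{\alpha<\mu}\ \sum_{\beta<\kappa} w_{\alpha,\beta}
 = \sum_{g:\mu\to\kappa}\ \prod_{\alpha<\mu}\
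 \sum_{\beta<g(\alpha)} w_{\alpha,\beta}
\end{equation}
for all choices of $w_{\alpha,\beta} \in \B$.
In either identity, $\mu$ may be replaced by any index set of the same size.
We give new proofs of the two main theorems of \cite{Hathaway}:

\begin{theorem*}[A]
For every infinite cardinal $\lambda$, weak
$(\lambda^\omega,\omega)$-distributivity of $\B$ implies
$(\lambda,2)$-distributivity of $\B$.
\end{theorem*}

\begin{theorem*}[B]
Suppose that $\kappa$ is weakly compact and that $\B$ satisfies
\begin{itemize}
\item[1)] the weak $(2^\kappa,\kappa)$-distributive law, and
\item[2)] the $(\alpha,2)$-distributive law for all $\alpha<\kappa$.
\end{itemize}
Then $\B$ satisfies the $(\kappa,2)$-distributive law.
\end{theorem*}

The only earlier proofs we know are Hathaway's, which rest on his coding
theorems from \cite{Lower}.
For Theorem (A), he translates both laws into statements about a generic
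extension.
There he codes a set $A \subseteq \lambda$ by the function which records when
a sequence $x \in {}^\omega\lambda$ first enters $A$.
A ground model bound for this function determines a tree, and if $A$ is new,
a recursion in the extension produces a branch of that tree.
The absoluteness of well-foundedness then supplies a branch in the ground
model, which is contradictory.

We keep Hathaway's idea of applying the weak law to all
$x \in {}^\omega\lambda$ at once, but we never pass to an extension.
We fix one non-zero element on which the bound holds, and we split it
$\omega$ times.
The resulting sequence is already one of those to which the bound applies, so
there is no tree to define and no branch to transfer.
The coding theorems themselves, which concern arbitrary transitive models,
are neither used nor reproved here.

Section~\ref{omega} contains the whole proof of Theorem (A), and
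Section~\ref{compact} obtains Theorem (B) from the same two lemmas.
Section~\ref{suslin}, which is not needed for either, weakens the assumption
on $\kappa$ in Theorem (B).

\section{Products of Length $\omega$}\label{omega}

We begin by putting each law in a convenient form.
Both reformulations are of a standard kind.

\begin{lemma}\label{split}
If $\B$ is not $(\lambda,2)$-distributive, then there are $b \neq 0$ and
$\langle u_\alpha : \alpha<\lambda \rangle$ in $\B$ such that every non-zero
$c \le b$ is split by some $u_\alpha$.
\end{lemma}
\begin{proof}
Take $w_{\alpha,i}$ for which \eqref{dist} fails with $\mu = \lambda$.
The right side is always below the left, so their difference $b$ is non-zero.
Put $u_\alpha := w_{\alpha,0}$.
If no $u_\alpha$ splits $c \le b$, then for each $\alpha$ we have
$c \le w_{\alpha,0}$ or $c \le b \cdot (-w_{\alpha,0}) \le w_{\alpha,1}$.
Thus $c$ is below a term on the right side of \eqref{dist}.
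That term is disjoint from $b$, so $c = 0$.
\end{proof}

The next lemma says that, on a suitable non-zero element, many products of
length $\kappa$ all reach their final values before stage $\kappa$.

\begin{lemma}\label{stop}
Let $\B$ be weakly $(|X|,\kappa)$-distributive, let $b \neq 0$, and let
$v_{x,\beta} \in \B$ for $x \in X$ and $\beta<\kappa$.
Then there are a non-zero $c \le b$ and a function $g : X \to \kappa$ such
that
$$(\forall x \in X)\quad
 c \cdot \prod_{\beta<g(x)} v_{x,\beta} \le \prod_{\beta<\kappa} v_{x,\beta}.$$
\end{lemma}
\begin{proof}
Put $p_x := \prod_{\beta<\kappa} v_{x,\beta}$ and
$w_{x,\beta} := p_x + (-v_{x,\beta})$.
For these elements the left side of \eqref{weak} is $1$.
So some term on the right, say the one indexed by $g$, has non-zero product
$c$ with $b$.
For every $x$,
\[
 c \le \sum_{\beta<g(x)} w_{x,\beta}
 \le p_x + \Bigl(-\prod_{\beta<g(x)} v_{x,\beta}\Bigr). \qedhere
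\]
\end{proof}

What remains is the textbook construction of a strictly decreasing sequence
in an atomless algebra.

\begin{theorem*}[A]
For every infinite cardinal $\lambda$, weak
$(\lambda^\omega,\omega)$-distributivity of $\B$ implies
$(\lambda,2)$-distributivity of $\B$.
\end{theorem*}
\begin{proof}
Suppose not, and take $b$ and the $u_\alpha$ from Lemma~\ref{split}.
Apply Lemma~\ref{stop} with $X := {}^\omega\lambda$ and
$v_{x,n} := u_{x(n)}$ to get $c$ and $g$.
Define $x \in X$ recursively by choosing $x(n)$ so that $u_{x(n)}$ splits
$$c_n := c \cdot \prod_{m<n} u_{x(m)}.$$
This is possible because $0 \neq c_0 = c \le b$ and each choice keeps
$c_{n+1}$ non-zero.
But for $n = g(x)$, Lemma~\ref{stop} gives $c_n \le u_{x(n)}$, so $u_{x(n)}$
does not split $c_n$.
\end{proof}

\section{Products of Length $\kappa$ with $\kappa$ Weakly Compact}
\label{compact}

When $\kappa$ is uncountable, the recursion above may reach $0$ at a limit
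stage.
As in \cite{Hathaway}, we turn to the tree property, but now the tree can be
read off from the algebra.
Recall that $\kappa$ is \emph{weakly compact} iff it is strongly inaccessible
and every tree of height $\kappa$ with levels of size less than $\kappa$ has
a branch of length $\kappa$.

\begin{theorem*}[B]
Suppose that $\kappa$ is weakly compact and that $\B$ satisfies the weak
$(2^\kappa,\kappa)$-distributive law and the $(\alpha,2)$-distributive law
for all $\alpha<\kappa$.
Then $\B$ satisfies the $(\kappa,2)$-distributive law.
\end{theorem*}
\begin{proof}
Suppose not, and take $b$ and $\langle u_\alpha : \alpha<\kappa \rangle$ from
Lemma~\ref{split}.
Write $u_\alpha^0 := u_\alpha$ and $u_\alpha^1 := -u_\alpha$, and for a binary
sequence $t$ of length at most $\kappa$ put
$$[t] := \prod_{\alpha \in \dom(t)} u_\alpha^{t(\alpha)}.$$
If $x \in {}^\kappa 2$, then no $u_\alpha$ splits $b \cdot [x]$, so
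$b \cdot [x] = 0$.
Hence Lemma~\ref{stop}, with $X := {}^\kappa 2$ and
$v_{x,\alpha} := u_\alpha^{x(\alpha)}$, gives a non-zero $c \le b$ and a
function $g$ such that $c \cdot [x \restriction g(x)] = 0$ for all
$x \in {}^\kappa 2$.
Therefore the tree
$$T := \{ t \in {}^{<\kappa}2 : c \cdot [t] \neq 0 \}$$
has no branch of length $\kappa$.
It has a node on each level $\alpha<\kappa$, since
$\sum_{t \in {}^\alpha 2} [t] = 1$ by $(\alpha,2)$-distributivity.

As $2^{|\alpha|} < \kappa$ for all $\alpha<\kappa$, this contradicts the weak
compactness of $\kappa$.
\end{proof}

\section{Suslin Trees}\label{suslin}

A \emph{$\kappa$-Suslin tree} is a tree of height $\kappa$ with no branch of
length $\kappa$ and no antichain of size $\kappa$.
One more application of Lemma~\ref{stop} thins out the tree $T$ above to a
$\kappa$-Suslin tree.
The device of bounding all antichains simultaneously to obtain a chain
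condition is familiar from Bukovsk\'y's characterization of generic
extensions \cite{Bukovsky}.
Hathaway applies it to the antichains of $\B$ in
\cite[Theorem (D)]{Hathaway}, and then invokes a result of Baumgartner to get
a Suslin tree.
We apply it only to the antichains of ${}^{<\kappa}2$, and so we need no
chain condition on $\B$.

\begin{theorem*}[C]
Theorem (B) holds for every regular uncountable cardinal $\kappa$ for which
there is no $\kappa$-Suslin tree.
\end{theorem*}
\begin{proof}
Suppose $\B$ is a counterexample.
Define $[t]$, $c$, and $T$ as in the proof of Theorem (B), where weak
compactness was used only in the last sentence.
Let $X$ be the set of functions from $\kappa$ to ${}^{<\kappa}2$, so
$|X| = 2^\kappa$.
Lemma~\ref{stop}, applied below $c$ with $v_{x,\beta} := -[x(\beta)]$, gives
a non-zero $d \le c$ and $h : X \to \kappa$ such that
\begin{equation}\label{anti}
 (\forall x \in X)\quad
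 d \cdot \prod_{\beta<h(x)} (-[x(\beta)]) \le -[x(h(x))].
\end{equation}
Let $S := \{ t \in {}^{<\kappa}2 : d \cdot [t] \neq 0 \}$.
This tree has height $\kappa$ for the same reason as $T$, and it has no
branch of length $\kappa$ because $S \subseteq T$.

Suppose $x \in X$ lists an antichain of $S$ without repetition, and put
$t := x(h(x))$.
The elements $[x(\beta)]$ are pairwise disjoint, so $d \cdot [t]$ is below
the left side of \eqref{anti}.
Hence $d \cdot [t] = 0$, contrary to $t \in S$.
Thus $S$ is a $\kappa$-Suslin tree, a contradiction.
\end{proof}

Question 5.3 of \cite{Hathaway} asks about the consistency of the following
statement: $(\omega_1,2)$-distributivity follows from
$(\omega,\kappa)$-distributivity for all $\kappa$ together with weak
$(\lambda,\omega_1)$-distributivity for all $\lambda$.
By Theorem (C), the statement is true if there is no $\omega_1$-Suslin tree,
and Solovay and Tennenbaum \cite{ST} showed that this assumption is
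consistent relative to ZFC.
So the answer is yes.
Conversely, Hathaway observed that a Suslin algebra refutes the statement
\cite[Counterexample 5.2 and its proof]{Hathaway}.
The statement is therefore equivalent to Suslin's Hypothesis.

\begin{thebibliography}{9}

\bibitem{Bukovsky}
L.~Bukovsk\'y,
\emph{Characterization of generic extensions of models of set theory},
Fund. Math. \textbf{83} (1973), 35--46.

\bibitem{Lower}
D.~Hathaway,
\emph{A lower bound for generalized dominating numbers},
arXiv:1401.7948.

\bibitem{Hathaway}
D.~Hathaway,
\emph{Weak distributivity implying distributivity},
arXiv:1410.1970.

\bibitem{Jech}
T.~Jech,
\emph{Set Theory}, third millennium edition,
Springer, Berlin, 2003.

\bibitem{ST}
R.~M. Solovay and S.~Tennenbaum,
\emph{Iterated Cohen extensions and Souslin's problem},
Ann. of Math. (2) \textbf{94} (1971), 201--245.

\end{thebibliography}

\end{document}
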